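# Globally convergent reconstruction of cavities in linear elasticity from one boundary measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a traction-free cavity in an elastic body of dimension $d=2,3$ from the noisy boundary displacement produced by one arbitrary nonzero load. The body is either homogeneous, with any anisotropy, or isotropic and inhomogeneous. We give two algorithms that need no initial guess and minimize only strictly convex quadratic functionals. The first follows the integral curves of the elastic energy flux. It converges for every Lipschitz cavity as the noise level $\eta$ tends to zero. The second, for $C^{1,1}$ cavities, stops after $O(|\log\eta|^{2d+1})$ linear problems and returns a set that is guaranteed to contain the cavity. The strain energy in the excess region is bounded by a negative power of $|\log\eta|$, and for almost every load so is the Hausdorff error.

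## 1 Introduction

This paper is about finding the voids in an elastic body from a single static experiment, in which a known load is applied to the surface and the displacement is recorded on part of it. The question arises in non-destructive testing, for instance of additively manufactured parts. Related questions occur in elastography and geophysics; see [9] and its references.

Let the body occupy $\Omega\subset\mathbb R^d$, $d=2,3$, with $\partial\Omega=\Sigma_D\cup\Sigma_N$. Let $C$ be the cavity and $M=\Omega\setminus C$ the material. The displacement $u$ solves
$$
\begin{cases}
\operatorname{div}(\mathbb C_0\widehat\nabla u)=0&\text{in }M,\\
(\mathbb C_0\widehat\nabla u)\nu=0&\text{on }\partial C,\\
(\mathbb C_0\widehat\nabla u)\nu=g&\text{on }\Sigma_N,\\
u=0&\text{on }\Sigma_D,
\end{cases}\tag{1.1}
$$
where $\mathbb C_0$ is the elasticity tensor, $\widehat\nabla u$ is the strain and $\nu$ is the unit normal. In the forward problem $C$ is given. In the inverse problem we look for $C$, knowing $g$ and a measurement $u_{meas}$ of $u$ on an open set $\Sigma\subset\Sigma_N$, with error at most $\eta$.

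Exact data determine the cavity [7, 20], but the dependence is very weak. The stability estimate of [20] is of log-log type. Logarithmic estimates hold in plane elasticity [21] and for conductors [4]. These results compare two given cavities and do not say how to find one.

Aspri, Beretta, Cavaterra, Rocca and Verani [9] look for $C$ by minimizing the phase-field functional
$$
J_{\delta,\varepsilon}(v)=\frac12\|u_\delta(v)-u_{meas}\|^2_{L^2(\Sigma_N)}+\widetilde\alpha\int_\Omega\Big(\varepsilon|\nabla v|^2+\frac1\varepsilon v(1-v)\Big),
$$
where $u_\delta(v)$ is the displacement for the tensor $(1-v+\delta v)\mathbb C_0$; see also [8]. They prove that a subsequence of their iterates converges to a stationary point. Stationarity, however, does not tie the limit to the cavity. For example, for regular $\mathbb C_0$, fixed $\widetilde\alpha$ and small $\varepsilon$, the term $\widetilde\alpha/\varepsilon$ dominates $J'_{\delta,\varepsilon}(0)$, so $v=0$ is stationary whatever $C$ is. Our aim is to give algorithms that provably converge to the true cavity.

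The main tool is the energy flux $X=(\mathbb C_0\widehat\nabla u)u$. It is tangent to $\partial C$, and its divergence is $W=\mathbb C_0\widehat\nabla u:\widehat\nabla u$, which is positive almost everywhere. We show that the integral curves of $-X$ issuing from a neighborhood of $\partial\Omega$ fill almost all of the material (Theorem 3.2). Along each curve, $X$ can be computed from the data by linear least squares. The computed curves never enter the cavity, even if $u$ continues analytically into it. This leads to our first main result.

**(A)** *For every Lipschitz cavity with connected complement and every load $g\neq0$, Algorithm 1 returns sets $K_\eta$ with $|K_\eta\triangle C|\to0$ and $d_H(\Omega\setminus K_\eta,M)\to0$ as $\eta\to0$* (Theorem 3.5).

The algorithm uses no information on the number, shape, topology or Lipschitz constants of the components of $C$.

For smoother cavities we cover the interior of the body with balls, and discard a ball whenever a linear problem shows that its exposed surface must carry traction. This gives the second main result.

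**(B)** *For $C^{1,1}$ cavities, Algorithm 2 stops after at most $c|\log\eta|^{2d+1}$ linear problems and returns a set $K\supset C$ with*
$$
\int_{K\setminus C}W\le c|\log\eta|^{-\gamma},\qquad d_H(K,C)\le c(\log|\log\eta|)^{-\gamma}.
$$
*For almost every load the last bound improves to a negative power of $|\log\eta|$* (Theorems 4.5 and 4.7).

Thus the algorithm attains the rate of the stability estimate in [20] for every load, and a better rate for almost every load. In the worst case no method can beat a logarithmic rate (Proposition 4.8).

As far as we know, these are the first global convergence theorems for traction-free cavities of general shape from one measurement. The monotonicity method [13] uses the whole Neumann-to-Dirichlet map. With one measurement, the enclosure method gives the convex hull of a polygonal cavity [16]. The range and no-response tests [18, 22] detect where the field fails to continue, and so they miss a boundary across which it does continue. The closest earlier method is the exterior approach of Bourgeois and Dardé [10], which was introduced for Dirichlet obstacles. There the boundary is a level set of the field, which is not the case in (1.1).

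We take from [10] the idea of alternating a linear continuation of the data with a monotone update of the geometry. The continuation estimates follow the scheme of [4, 6], and the energy of the misclassified region is the quantity estimated in [4, 20]. Current lines appear in the planar theory for conductors [5], and the use of a flux bound to keep trajectories away from a set goes back to [2]. Gaussian excitations are used for finite-dimensional unknowns in [3]. Proposition 4.8 is the counting argument of [12, 19].

The results have limits. We obtain no rate for merely Lipschitz cavities, and our exponents are not sharp. The linear problems and the ordinary differential equations are assumed to be solved exactly, and we report no computations. The $\Gamma$-convergence question raised in [9] is not addressed.

The paper is organized as follows. Section 2 contains the assumptions, the continuation estimates and the energy identity. Section 3 proves (A), and Section 4 proves (B).

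### Notation and geometrical setting

*Notation.* We write $\widehat\nabla w=\frac12(\nabla w+\nabla w^T)$ and
$$
\sigma[w]=\mathbb C_0\widehat\nabla w,\qquad W[w]=\sigma[w]:\widehat\nabla w,\qquad X[w]=\sigma[w]\,w .
$$
The argument is omitted when $w=u$. A *solution* in an open set is a field $w$ with $\operatorname{div}\sigma[w]=0$ there. For a solution, $\operatorname{div}X[w]=W[w]$. A field is *rigid* if it is affine with zero strain. The Lebesgue measure is $|\cdot|$ and the Hausdorff distance is $d_H$. The letter $c$ denotes large constants that may change from line to line.

*Domains.* The set $\Omega$ is a bounded Lipschitz domain with connected boundary. The set $\Sigma_D$ is closed and has positive surface measure, and $\Sigma_N=\partial\Omega\setminus\Sigma_D$. The collars
$$
\Omega^s=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<s\}
$$
are connected. We fix $d_0>0$ and put $\Lambda=\{x\in\Omega:d_0/4\le\operatorname{dist}(x,\partial\Omega)\le3d_0/4\}$.

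## 2 Elastic problem – continuation of the data

**Assumption 2.1.** The tensor $\mathbb C_0$ is defined on $\mathbb R^d$, has the usual symmetries, and is bounded and uniformly strongly convex. It is either constant, or isotropic with Lamé moduli bounded in $C^{1,1}$.

**Assumption 2.2.** The load $g\in L^2(\Sigma_N)$ is not zero. The set $\Sigma\subset\Sigma_N$ is nonempty and relatively open, and $\|u_{meas}-u\|_{L^2(\Sigma)}\le\eta$, where $\eta>0$.

**Assumption 2.3.** The cavity $C\subset\Omega$ is the closure of a nonempty open set with Lipschitz boundary, $\operatorname{dist}(C,\partial\Omega)\ge2d_0$, and $M=\Omega\setminus C$ is connected.

By Korn's inequality there is a unique $u\in H^1_{\Sigma_D}(M)$, the subscript meaning zero trace on $\Sigma_D$, such that
$$
\int_M\sigma[u]:\widehat\nabla\varphi=\int_{\Sigma_N}g\cdot\varphi\qquad\forall\varphi\in H^1_{\Sigma_D}(M).\tag{2.1}
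$$

**Problem 2.1.** Given $\Omega,\Sigma_D,\Sigma,\mathbb C_0,g,d_0,\eta$ and $u_{meas}$, compute a set that converges to $C$ as $\eta\to0$.

We use three known properties of solutions.

**(F1)** Distributional solutions in $L^2_{loc}$ are of class $C^2$, and $|\nabla^jw(x)|\le cr^{-j-d/2}\|w\|_{L^2(B_r(x))}$ for $j\le2$ and $r\le1$.

**(F2)** There are $\kappa\ge4$ and $r_*,\theta\in(0,1)$ such that, for $r\le r_*$, every solution in $B_{\kappa r}(x)$ satisfies
$$
\|w\|_{L^2(B_{2r}(x))}\le c\|w\|^\theta_{L^2(B_r(x))}\|w\|^{1-\theta}_{L^2(B_{\kappa r}(x))}.
$$

**(F3)** A solution in a connected open set that vanishes to infinite order at a point is zero.

Property (F1) is interior elliptic regularity. For constant tensors, (F2) and (F3) follow from the analyticity estimates for solutions and scaling. For isotropic tensors they are proved in [17].

### 2.1 Continuation estimates

Call an open set $G$ *exterior* if $\Omega^{d_0}\subset G\subset\Omega$. Let $\mathcal U(G)$ be the set of $w\in H^1(G)$ that vanish on $\Sigma_D$ and satisfy
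$$
\int_G\sigma[w]:\widehat\nabla\varphi=\int_{\Sigma_N}g\cdot\varphi
$$
for all $\varphi\in H^1_{\Sigma_D}(\Omega)$ vanishing near $\Omega\setminus G$. No condition is imposed on $\partial G\cap\Omega$. Let $\mathcal U_0(G)$ be the same space with $g=0$.

The set $\mathcal U(G)$ is a closed affine subspace of $H^1(G)$. It is nonempty, since it contains the displacement of the body without cavity. Minimizing a coercive quadratic functional on it is therefore a linear problem with a unique solution. If $G\subset M$, then $u\in\mathcal U(G)$. By (F3) and $g\ne0$,
$$
\text{if $G$ is connected, no element of $\mathcal U(G)$ is rigid in a ball.}\tag{2.2}
$$

For an open set $D$ and a curve $\Gamma\subset D$ put
$$
\delta_D(x)=\min\{r_*,\operatorname{dist}(x,\partial D)\},\qquad \ell_D(\Gamma)=\int_\Gamma\frac{ds}{\delta_D}.
$$
For exterior $G$, let $k_G(x)$ be the infimum of $\ell_G$ over the curves in $G$ from $x$ to $\Lambda$. We note that
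$$
k_G(x)\le ct^{-d}\quad\text{if $x$ is joined to $\Lambda$ by a curve on which }\delta_G\ge t.\tag{2.3}
$$
Indeed, replace the curve by a polygon without loops through the centers of the grid cubes of diameter $t/4$ that meet it.

**Lemma 2.1.** *Let $w$ be a solution in $D$ with $\|w\|_{L^2(D)}\le1$. Let $m(x)$ be its $L^2$ norm on the ball of center $x$ and radius $\delta_D(x)/\kappa$. If $\Gamma\subset D$ joins $x$ to $y$, then*
$$
m(y)\le c\,m(x)^{\exp(-c(1+\ell_D(\Gamma)))}.
$$

*Proof.* Suppose first that $|x-y|\le\delta_D(x)/(2\kappa)$. Then $\delta_D(y)\le\frac32\delta_D(x)$, so the ball defining $m(y)$ lies in the double of the ball defining $m(x)$. By (F2), $m(y)\le c\,m(x)^\theta$. A general curve splits into at most $1+3\kappa\ell_D(\Gamma)$ steps of this kind. On iterating, the constants multiply to at most $c^{1/(1-\theta)}$. ∎

**Lemma 2.2.** *Let $G$ be exterior and $w\in\mathcal U_0(G)$. Suppose that $\|w\|_{H^1(G)}\le E$ and $\|w\|_{L^2(\Sigma)}\le\epsilon$, with $\epsilon\le1\le E$. If $k_G(x)<\infty$, then*
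$$
|w(x)|+|\nabla w(x)|\le cE\,\delta_G(x)^{-3}\,\epsilon^{\exp(-c(1+k_G(x)))},
$$
*where $c$ does not depend on $G$.*

*Proof.* Dividing by $E$, we may assume that $E=1$. Fix a ball $B$ centered on $\Sigma$, with $B\cap\partial\Omega\subset\Sigma$ and $B\cap\Omega\subset\Omega^{d_0}$. The operator $\operatorname{div}\sigma[\cdot]$ is an isomorphism from $H^2(B)\cap H_0^1(B)$ onto $L^2(B)$. By the trace theorem there is therefore $P\in L^2(B)$, with $\|P\|_{L^2(B)}\le c\epsilon$, such that
$$
\int_BP\cdot\operatorname{div}\sigma[p]=\int_{\Sigma\cap B}w\cdot\sigma[p]\nu\qquad\forall p\in H^2(B)\cap H_0^1(B).
$$
Extend $w$ by zero to $B\setminus\Omega$. Since $w$ has zero traction on $\Sigma$, Green's formula shows that the extension satisfies the same identity for $p\in C_c^\infty(B)$. Hence $w-P$ is a solution in $B$, and its $L^2$ norm on $B\setminus\overline\Omega$ is at most $c\epsilon$.

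Applying (F2) along a fixed chain of balls in $B$, we find that $w-P$, and thus $w$, has norm at most $c\epsilon^{1/c}$ on a fixed ball in $B\cap\Omega$. Finitely many fixed chains in $\Omega^{d_0}$ then give $m\le c\epsilon^{1/c}$ on $\Lambda$, in the notation of Lemma 2.1 with $D=G$. That lemma and (F1) finish the proof. ∎

### 2.2 The energy flux

**Lemma 2.3.** *For every Lipschitz function $\varphi$ with compact support in $\Omega$,*
$$
\int_M(\varphi W+X\cdot\nabla\varphi)=0.\tag{2.4}
$$
*Moreover, $W>0$ almost everywhere in $M$.*

*Proof.* To get (2.4), test (2.1) with $\varphi u$.

Suppose that $\{\widehat\nabla u=0\}$ has a density point $x\in M$, and let $S(r)=\sup_{B_r(x)}|\widehat\nabla u|$. By Korn's inequality and (F1), applied to $u$ minus a rigid field,
$$
\sup_{B_{2r}(x)}|\nabla^2u|\le cr^{-1}S(4r).
$$
Every point of $B_r(x)$ is within $o(r)$ of a zero of the strain, so $S(r)\le o(1)S(4r)$ as $r\to0$. Thus $\widehat\nabla u$ and $\nabla^2u$ vanish to infinite order at $x$. By (F3), $u$ equals its first order Taylor polynomial at $x$, which is rigid. This contradicts (2.2). ∎

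## 3 Reconstruction of Lipschitz cavities – following the flux

In this section the constants may depend on $C$ and $g$, but not on $\eta$ or $u_{meas}$.

### 3.1 The flux lines fill the material

We need the following theorem of Geng, Shen and Song [14, Theorem 1.1], which extends [11].

*Let $D$ be a bounded Lipschitz domain, and let the elasticity tensor be symmetric, strongly convex, Hölder continuous and periodic. Let $f\in L^2(\partial D)$ be orthogonal to the rigid fields. Then the problem with traction $f$ has a solution, unique up to a rigid field, whose gradient has nontangential maximal function in $L^2(\partial D)$ and whose traction converges nontangentially to $f$ almost everywhere.*

Periodicity is no restriction here, because $\mathbb C_0$ can be changed far from $\Omega$.

**Lemma 3.1.** *For small $s>0$,*
$$
\|u\|_{H^1(\{x\in M:\,\operatorname{dist}(x,C)<s\})}\le cs^{1/2}.\tag{3.1}
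$$
*There are Lipschitz functions $\zeta_s:M\to[0,1]$, each vanishing near $\partial C$, such that $\zeta_s\to1$ pointwise and $\int_M|X\cdot\nabla\zeta_s|\to0$ as $s\to0$.*

*Proof.* Near a point of $\partial C$, write $M=\{x_d>\psi(x')\}$ with $\psi$ Lipschitz, and let
$$
D_a=\{|x'|<a,\ 0<x_d-\psi(x')<a\}.
$$
By Fubini's theorem, for almost every small $a$ the traction of $u$ on $\partial D_a$ is in $L^2$. It vanishes on the bottom. By the theorem above and uniqueness of the variational solution, for $|x'|<a/2$ we have
$$
\sup_{0<s<a/2}(|u|+|\nabla u|)(x',\psi(x')+s)\in L^2(dx'),\qquad
\lim_{s\to0}\sigma(x',\psi(x')+s)\binom{-\nabla\psi(x')}{1}=0\ \text{ a.e.}\tag{3.2}
$$
The bound for $u$ follows from that for $\nabla u$ by vertical integration. Finitely many such charts cover $\partial C$, which proves (3.1).

Take smooth functions $\beta_j\ge0$ supported in these charts, with $\sum\beta_j\le1$ and with equality near $\partial C$. Let $f:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
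$$
\zeta_s=1-\sum_j\beta_j\,f\Big(\frac{x_d-\psi_j(x')}s\Big),
$$
each term being written in its own coordinates. The terms of $X\cdot\nabla\zeta_s$ containing $\nabla\beta_j$ have $L^1$ norm $O(s)$ by (3.1). Each of the others has $L^1$ norm at most
$$
\frac cs\int_s^{2s}\!\!\int|u|\,\Big|\sigma\binom{-\nabla\psi_j}1\Big|\,dx'\,ds',
$$
where $u$ and $\sigma$ are evaluated at $(x',\psi_j(x')+s')$. This tends to zero by (3.2) and dominated convergence. ∎

Let $R$ be the set of $y\in M$ whose forward trajectory under $X$ reaches $\Omega^{d_0/2}$ in finite time without leaving $M$. It is open, since $X\in C^1(M)$.

**Theorem 3.2.** *The set $M\setminus R$ has measure zero.*

*Proof.* Let $S=M\setminus R$, and let $\Phi_t$ be the local flow of $X$. If $y\in S$ and $t>0$, then $\Phi_t(y)\in S$ whenever it is defined. Let $0\le\zeta\in C_c^1(M)$, and let $F\subset M$ be a compact neighborhood of its support. For small $t>0$,
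$$
\int_{S\cap F}\zeta(\Phi_t)\det\nabla\Phi_t=\int_{\Phi_t(S\cap F)}\zeta\le\int_{S\cap F}\zeta .
$$
Differentiating at $t=0$ and using $\operatorname{div}X=W$, we obtain
$$
\int_S(\zeta W+X\cdot\nabla\zeta)\le0.
$$
By mollification this holds for Lipschitz $\zeta$ as well. Take for $\zeta$ the product of $\zeta_s$ and a cutoff that vanishes near $\partial\Omega$ and equals $1$ outside $\Omega^{d_0/4}$. Letting $s\to0$ gives $\int_SW=0$. By Lemma 2.3, $|S|=0$. ∎

### 3.2 Reconstruction algorithm

For small $\eta$ put
$$
N=\big\lfloor(\log\log(1/\eta))^{1/21}\big\rfloor,\qquad\tau=N^{-10}.
$$
These values are chosen to keep the proof short and are not optimized.

**Algorithm 1 (flux lines).** For each seed $x_0\in\Lambda\cap N^{-2}\mathbb Z^d$, and for $k=0,\dots,N^{11}-1$:

1. If $\operatorname{dist}(x_k,\partial\Omega)<d_0/4$, pass to the next seed. Otherwise put $G_k=\Omega^{d_0}\cup\bigcup_{j\le k}B_{1/N}(x_j)$.
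2. Find the minimizer $w_k$ over $\mathcal U(G_k)$ of
$$
\eta^{-2}\|w-u_{meas}\|^2_{L^2(\Sigma)}+N^{-2}\|w\|^2_{H^1(G_k)}.
$$
If the minimum exceeds $2$, pass to the next seed. Otherwise $w_k$ is *accepted*.
3. Solve $\dot x=-X[w_k](x)$ on $[k\tau,(k+1)\tau]$ with $x(k\tau)=x_k$, and put $x_{k+1}=x((k+1)\tau)$.

Return the set $K_\eta$ of points of $\Omega\setminus\Omega^{d_0}$ at distance greater than $1/N$ from all the computed nodes $x_k$.

From now on $N$ is large. In particular $N\ge\|u\|_{H^1(M)}$. Write $X_k=X[w_k]$ and $W_k=W[w_k]$. An accepted $w_k$ has $H^1$ norm at most $\sqrt2N$, so (F1) gives
$$
|w_k|+|\nabla w_k|\le N^4,\qquad|X_k|+|\nabla X_k|\le N^8\qquad\text{in }B_{1/(2N)}(x_k).\tag{3.3}
$$
Thus step 3 is well defined, and $|x(t)-x_k|\le N^{-2}$ during that step.

### 3.3 Convergence analysis

Put $r=\frac14N^{-2}e^{-2N^9}$ and $B^k=B_{3N^{-2}}(x_k)$.

**Lemma 3.3.** *Suppose that $w_k$ is accepted and that $\operatorname{dist}(x_j,C)\ge r$ for all $j\le k$. Then*
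$$
|w_k-u|+|\nabla(w_k-u)|\le e^{-N^{10}}\quad\text{in }B^k\cap\{\operatorname{dist}(\cdot,C)\ge e^{-N^{10}}\},\tag{3.4}
$$
$$
\|w_k-u\|_{H^1(M\cap B^k)}\le e^{-N^{10}/3}.\tag{3.5}
$$

*Proof.* Let $G=G_k\cap M$. Then $w_k-u\in\mathcal U_0(G)$, with $H^1$ norm at most $3N$ and $L^2(\Sigma)$ norm at most $3\eta$.

Consider two points of $B^j$, $j\le k$, at distance at least $s$ from $C$, where $s\le N^{-2}$. We claim that they are joined by a curve with $\ell_G\le c\log(1/s)$. If $\operatorname{dist}(x_j,C)\ge6N^{-2}$, take the segment. Otherwise, in a Lipschitz chart of $\partial C$, raise both points vertically by $cN^{-2}$ and join the raised points by a segment. This curve stays in $B_{1/(2N)}(x_j)\subset G_k$. After rising by $\lambda$, a point is at distance at least $(s+\lambda)/c$ from $C$, and the claim follows.

Let $y$ belong to the set in (3.4). Joining $x_0\in\Lambda,x_1,\dots,x_k,y$ in this way gives
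$$
k_G(y)\le cN^{11}\log(1/r)+cN^{10}\le cN^{20}.
$$
By Lemma 2.2, the left side of (3.4) is at most $cNe^{3N^{10}}(3\eta)^{\exp(-cN^{20})}$. Since $\log(1/\eta)\ge e^{N^{21}}$, this proves (3.4).

On the rest of $M\cap B^k$, the $H^1$ norms of $u$ and $w_k$ are at most $cN^4e^{-N^{10}/2}$, by (3.1) and (3.3). This proves (3.5). ∎

**Lemma 3.4.** *Every computed node satisfies $\operatorname{dist}(x_k,C)\ge r$.*

*Proof.* The claim holds for $x_0$. Suppose that it holds for $x_0,\dots,x_k$ and that $w_k$ is accepted. Then Lemma 3.3 applies at every step $j\le k$.

Let $r_1=N^{-2}e^{-N^9}$. Choose a smooth $\varphi_0$ with values in $[0,1]$, supported in $B_{r_1}(x_0)$ and equal to $1$ on $B_{r_1/2}(x_0)$, with $|\nabla\varphi_0|\le c/r_1$. Transport it by the computed velocity:
$$
\partial_t\varphi_t=X_j\cdot\nabla\varphi_t\qquad\text{for }j\tau\le t\le(j+1)\tau,\quad j\le k .
$$
The total time is at most $N$. By (3.3) and Gronwall's lemma, the flow changes distances near $x(t)$ by a factor of at most $e^{N^9}$ in either direction. Hence, during step $j$,
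$$
\operatorname{supp}\varphi_t\subset B^j,\qquad \varphi_t=1\text{ on }B_{2r}(x(t)),\qquad|\nabla\varphi_t|\le cN^2e^{2N^9}.
$$

Let $m(t)=\int_C\varphi_t$, so that $m(0)=0$. Since $w_j$ is a solution in all of $B^j$, we have $\int_{B^j}(\varphi_tW_j+X_j\cdot\nabla\varphi_t)=0$. Together with (2.4), this gives
$$
m'(t)=\int_CX_j\cdot\nabla\varphi_t=-\int_C\varphi_tW_j+\int_M\big(\varphi_t(W-W_j)+(X-X_j)\cdot\nabla\varphi_t\big).
$$
The first term on the right is nonpositive. By (3.5), the $L^1(M\cap B^j)$ norms of $W-W_j$ and $X-X_j$ are at most $cNe^{-N^{10}/3}$. Therefore
$$
m((k+1)\tau)\le e^{-N^{10}/4}.
$$
If $\operatorname{dist}(x_{k+1},C)<r$, then $B_{2r}(x_{k+1})$ contains a ball of radius $r$ centered in $C$. As $C$ is Lipschitz, this would give $m((k+1)\tau)\ge r^d/c\ge e^{-7N^9}$, a contradiction. ∎

**Theorem 3.5.** *Let Assumptions 2.1–2.3 hold. For all sufficiently small $\eta$, the set $K_\eta$ returned by Algorithm 1 contains $\{x\in C:\operatorname{dist}(x,M)>1/N\}$. Moreover,*
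$$
|K_\eta\triangle C|\to0\quad\text{and}\quad d_H(\Omega\setminus K_\eta,M)\to0\qquad\text{as }\eta\to0,
$$
*uniformly over all measurements with error at most $\eta$.*

*Proof.* The first statement follows from Lemma 3.4. We show next that each $y\in R$ lies outside $K_\eta$ once $\eta$ is small enough, depending on $y$.

We may assume that $y\notin\Omega^{d_0}$. Follow its trajectory until the distance from $\partial\Omega$ first equals $d_0/2$, and reverse time. This gives a curve $\xi:[0,T]\to M\setminus\Omega^{d_0/2}$ with
$$
\dot\xi=-X(\xi),\qquad\operatorname{dist}(\xi(0),\partial\Omega)=d_0/2,\qquad\xi(T)=y.
$$
Fix a compact neighborhood of this curve in $M\setminus\Omega^{d_0/3}$. The field $X$ is Lipschitz there. Let $N>T$, and take a seed within $N^{-2}$ of $\xi(0)$.

As long as $|x(t)-\xi(t)|\le1/N$, the test in step 1 does not stop the curve, and $G_k\subset M$. Then $u$ is a competitor in step 2, with value at most $2$, so $w_k$ is accepted. By (3.4), $|X_k-X|\le N^{-2}$ in $B^k$. Gronwall's lemma gives $|x(t)-\xi(t)|\le c_yN^{-2}$, which is less than $1/N$ for large $N$. The computation therefore continues up to time $T$, and some node is within $(c_y+1)N^{-2}<1/N$ of $y$.

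By Theorem 3.2, almost every point of $M$ is eventually outside $K_\eta$. Every interior point of $C$ is eventually inside. None of these thresholds depends on $u_{meas}$, so dominated convergence gives the first limit, uniformly in the measurement.

Finally, $\Omega\setminus K_\eta$ lies within $1/N$ of $M$, and it eventually contains any given finite subset of the dense set $R$. This gives the second limit. ∎

## 4 Reconstruction of $C^{1,1}$ cavities – removing balls

Fix $0<\rho\le\min\{1,d_0/8\}$. We decrease $r_*$ so that $r_*\le\rho/2$.

**Assumption 4.1.** Every point of $\partial C$ lies on the boundary of an open ball of radius $4\rho$ contained in $C$, and of one disjoint from $C$.

Let $b$ be the signed distance from $\partial C$, positive outside $C$, and put $\nu=\nabla b$ in $\{|b|<4\rho\}$. Then $\partial C$ is $C^{1,1}$, and $b(x+\lambda\nu(x))=b(x)+\lambda$ as long as these values stay in $(-4\rho,4\rho)$. Pushing curves outwards along $\nu$ shows that $\Omega\cap\{b\ge s\}$ and $\Omega\cap\{b>s\}$ are path connected for $0<s\le\rho$.

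We recall the boundary regularity for the traction problem [1]. Suppose that $-\operatorname{div}\sigma[\phi]=f$ in $D=\{0<b<s\}$, where $s\le2\rho$ and $\phi\in H^1(D)$ has zero traction on $\partial C$. Then
$$
\|\phi\|_{C^{1,1/2}(\{0\le b\le s/2\})}\le c_s\big(\|\phi\|_{L^2(D)}+\|f\|_{L^{2d}(D)}\big).\tag{4.1}
$$
Hence there is $E\ge1$ such that
$$
\|u\|_{H^1(M)}\le E,\qquad\text{and}\qquad|\sigma|\le E,\quad|\sigma\nu|\le E\sqrt{b/\rho}\quad\text{in }\{0<b<\rho\}.\tag{4.2}
$$
The algorithm is given $\rho$ and any such $E$ as a priori information. Unless stated otherwise, the constants in this section depend only on $\Omega,\Sigma_D,\Sigma,\mathbb C_0,g,d_0,\rho$ and $E$. By (4.1) and (F1), $|u|+|\nabla u|\le c$ in $M\setminus\Omega^{d_0/2}$.

### 4.1 Reconstruction algorithm

Let $h=1/|\log\eta|$, with $\eta<1$ so small that $h\le\rho/100$. Put
$$
Z_0=\{z\in h\mathbb Z^d\cap\Omega:\operatorname{dist}(z,\partial\Omega)\ge2d_0\},\qquad\mathcal T=\{2^jh:\ j\ge0,\ 2^jh\le\rho/100\}.
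$$
For $Z\subset Z_0$ define
$$
K(Z)=\bigcup_{z\in Z}\overline B_\rho(z),\qquad G=\Omega\setminus K(Z),\qquad d_Z=\operatorname{dist}(\cdot,Z)-\rho .
$$
The set $G$ is exterior. For $z\in Z$ and $t\in\mathcal T$, let $n_z(x)=(x-z)/|x-z|$ and
$$
V_{z,t}=\{x:\ |x-z|=\operatorname{dist}(x,Z),\ t<d_Z(x)<2t\}.
$$
This is a thin layer over the exposed part of the sphere around $z$. When $|V_{z,t}|>0$, define on $\mathcal U(G)$
$$
Q_{z,t}(w)=\frac{\|w-u_{meas}\|^2_{L^2(\Sigma)}}{\eta^2}+\frac{\|w\|^2_{H^1(G)}}{E^2}+\frac{\rho}{36E^2t\,|V_{z,t}|}\int_{V_{z,t}}|\sigma[w]n_z|^2 .
$$

**Algorithm 2 (removal of balls).**

1. Set $Z=Z_0$.
2. If some $z\in Z$ and $t\in\mathcal T$ satisfy $|V_{z,t}|>0$ and $\min_{\mathcal U(G)}Q_{z,t}>3$, remove $z$ from $Z$ and repeat this step with the new $Z$.
3. Otherwise return $K=K(Z)$.

The pairs $(z,t)$ may be examined in any order.

**Lemma 4.1.** *Let $0<\epsilon\le\rho$, $b(z)\le\epsilon-\rho$, $x\in M$ and $\rho\le|x-z|\le\rho+\epsilon$. Then $b(x)\le2\epsilon$ and $|n_z(x)-\nu(x)|^2\le8\epsilon/\rho$.*

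*Proof.* The first claim holds because $b$ is $1$-Lipschitz. For $y=x+\rho\nu(x)$ we have $|y-z|\ge b(y)-b(z)\ge2\rho-\epsilon$. Also
$$
|y-z|^2=(|x-z|+\rho)^2-\rho|x-z|\,|n_z-\nu|^2 .
$$
Hence $\rho^2|n_z-\nu|^2\le(2\rho+\epsilon)^2-(2\rho-\epsilon)^2=8\rho\epsilon$. ∎

**Proposition 4.2.** *Algorithm 2 stops after at most $c|\log\eta|^{2d+1}$ minimizations, and $C\subset K(Z)$ at every stage.*

*Proof.* There are at most $\#Z_0\le ch^{-d}$ removals. Each pass through step 2 takes at most $ch^{-d}\#\mathcal T$ minimizations. This gives the count.

Let $Z^*=\{z\in h\mathbb Z^d:b(z)\le2h-\rho\}\subset Z_0$. Every $x\in C$ lies in a ball $\overline B_\rho(y)$ with $b(y)\le-\rho$. Move $y$ towards $x$ by $\min\{h,|x-y|\}$, and take a grid point $z$ within $h$ of the result. Then $|z-x|\le\rho$ and $|z-y|\le2h$, so $z\in Z^*$. Thus $C\subset K(Z^*)$.

It remains to show that no point of $Z^*$ is removed. Suppose that $Z^*\subset Z$ and $z\in Z^*$. Then $G\subset M$, so $u\in\mathcal U(G)$. Lemma 4.1 with $\epsilon=2t$ and (4.2) give
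$$
|\sigma n_z|\le|\sigma\nu|+E|n_z-\nu|\le6E\sqrt{t/\rho}\qquad\text{in }V_{z,t}.
$$
Hence $Q_{z,t}(u)\le3$, and $z$ is kept. ∎

### 4.2 Convergence analysis

From now on $Z$, $K$ and $G$ refer to the final stage. Put $e=\rho+\max_Zb$. Since $C\subset K\subset\{b\le e\}$, we have
$$
d_H(K,C)\le e.
$$
For $y\in M$ let $s(y)=\min\{b(y),\rho/2\}$ and $B^y=B_{s(y)/2}(y)$. If $e>0$, then
$$
B^y\subset K\setminus C\quad\text{for some $y$ with}\quad s(y)=\tfrac12\min\{e,\rho\}.\tag{4.3}
$$
To see this, let $z\in Z$ maximize $b$. If $e\le\rho$, take $y=z+(\rho-e/2)\nu(z)$. If $e>\rho$, take $y=z$ when $b(z)\ge\rho/2$, and $y=z+\frac\rho2\nu(z)$ otherwise.

**Lemma 4.3.** *There is $\beta\ge1$ such that $\int_{B^y}W\ge\exp(-c\,s(y)^{-\beta})$ for all $y\in M\setminus\Omega^{d_0}$.*

*Proof.* Write $s=s(y)$. If $b(y)<\rho$, move from $y$ along $\nu$ up to $\{b=\rho\}$. Then use (2.3). This gives a curve from $y$ to some $x\in\Lambda$ with $\ell_M\le c\log(1/s)$.

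Let $p$ be the rigid field with the same mean value and mean rotation as $u$ on $B^y$. Then $|p|\le c$ in $\Omega$, and $\|u-p\|^2_{L^2(B^y)}\le c\int_{B^y}W$ by Korn's inequality. We may assume that this integral is small. Since $\delta_M(y)/\kappa\le s/2$, Lemma 2.1 gives
$$
\|u-p\|_{L^2(B')}\le c\Big(\int_{B^y}W\Big)^{s^\beta/c},
$$
where $B'\subset\Omega^{d_0}$ is a ball of fixed radius centered at $x$.

The left side is at least $1/c$. Otherwise, by compactness of $\Lambda$ and weak compactness of bounded subsets of $\mathcal U(\Omega^{d_0})$, some element of that space would be rigid in a ball, contrary to (2.2). The claim follows. ∎

Let $A_t$ be the component of $\{x\in\Omega:d_Z(x)>t\}$ that contains $\Omega^{d_0}$, and put
$$
k_t=\sup\{k_G(x):x\in A_t,\ d_Z(x)<2t\}.
$$

**Lemma 4.4.** *For small $\eta$ and every $t\in\mathcal T$,*
$$
\int_{K\setminus C}W\le c\Big(t^{1/2}+t^{-3}(3\eta)^{\exp(-c(1+k_t))}\Big).\tag{4.4}
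$$

*Proof.* The Voronoi cells $P_z=\{x:|x-z|=\operatorname{dist}(x,Z)\}$ are convex and overlap in null sets. Integration in polar coordinates around $z$ gives $|V_{z,t}|\le ct\,|P_z\cap B_{\rho+t}(z)|$. Therefore
$$
\sum_{z\in Z}|V_{z,t}|\le ct.\tag{4.5}
$$

Since the algorithm has stopped, for each $z$ with $|V_{z,t}|>0$ there is $w\in\mathcal U(G)$ with $Q_{z,t}(w)\le3$. The difference $w-u\in\mathcal U_0(G)$ has $H^1$ norm at most $3E$ and $L^2(\Sigma)$ norm at most $3\eta$. By Lemma 2.2,
$$
|\nabla(w-u)|\le\omega:=ct^{-3}(3\eta)^{\exp(-c(1+k_t))}\qquad\text{in }A_t\cap V_{z,t}.
$$
The last term of $Q_{z,t}(w)$ and the Cauchy–Schwarz inequality now give
$$
\int_{A_t\cap V_{z,t}}|\sigma n_z|\le c(t^{1/2}+\omega)|V_{z,t}|.\tag{4.6}
$$

Define $\varphi=1-\min\{1,(d_Z-t)/t\}$ in $A_t$ and $\varphi=1$ in $\Omega\setminus A_t$. This function is Lipschitz, because $d_Z=t$ on $\Omega\cap\partial A_t$. It is nonnegative, vanishes in $\Omega^{d_0}$, and equals $1$ on $K$. Almost everywhere, $\nabla\varphi=-n_z/t$ on $A_t\cap V_{z,t}$, and $\nabla\varphi=0$ off these sets. By (2.4),
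$$
\int_{K\setminus C}W\le\int_M\varphi W=\frac1t\sum_{z\in Z}\int_{A_t\cap V_{z,t}}u\cdot\sigma n_z .
$$
Since $|u|\le c$ on these sets, (4.5) and (4.6) give (4.4). ∎

**Theorem 4.5.** *Let Assumptions 2.1–2.3 and 4.1 hold, and let $E$ satisfy (4.2). There are $\eta_0,\gamma>0$ and $c$, depending only on $\Omega,\Sigma_D,\Sigma,\mathbb C_0,g,d_0,\rho$ and $E$, with the following property. For $\eta\le\eta_0$, Algorithm 2 returns, after at most $c|\log\eta|^{2d+1}$ minimizations, a set $K\supset C$ such that*
$$
\int_{K\setminus C}W\le c|\log\eta|^{-\gamma},\qquad d_H(K,C)\le c(\log|\log\eta|)^{-\gamma}.\tag{4.7}
$$

*Proof.* By Proposition 4.2, only (4.7) remains to be proved. Put $a=\rho/100$.

*Step 1: a coarse bound.* By (2.3), $k_t\le ct^{-d}$. Fix a small $t_0$ and take $t\in\mathcal T\cap[t_0,2t_0]$, which is possible for small $\eta$. The right side of (4.4) is then $ct_0^{1/2}+o(1)$ as $\eta\to0$. On the other hand, if $e>a$, then (4.3) and Lemma 4.3 bound the left side below by a fixed positive number. Choosing first $t_0$ and then $\eta_0$, we obtain $e\le a$. In other words,
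$$
b(z)\le a-\rho\qquad\text{for all }z\in Z.
$$

*Step 2: $G$ has no narrow passages.* Let $t\in\mathcal T$ and $t<d_Z(x)<2t$. Then $0<b(x)\le3a$. Put $x_\lambda=x+\lambda\nu(x)$. We claim that
$$
|x_\lambda-z|\ge\rho+(t+\lambda)/3\qquad\text{for all }z\in Z\text{ and }0\le\lambda\le\rho.
$$
There are three cases.

- If $\lambda\ge2a$, then $|x_\lambda-z|\ge b(x_\lambda)-b(z)\ge\rho+\lambda/2$, and $\lambda\ge2t$.
- If $\lambda<2a$ and $|x-z|\ge\rho+3a$, then $|x_\lambda-z|\ge\rho+a$, and $t+\lambda\le3a$.
- If $|x-z|<\rho+3a$, Lemma 4.1 with $\epsilon=3a$ gives $n_z(x)\cdot\nu(x)\ge1/2$. Hence $|x_\lambda-z|\ge|x-z|+\lambda/2\ge\rho+t+\lambda/2$.

This proves the claim. The segment from $x$ to $x_\rho$ therefore has $\ell_G\le c\log(1/t)$. The point $x_\rho$ is joined to $\Lambda$ within $\{b\ge\rho\}\setminus\Omega^{d_0/2}$, and this set is at distance at least $\rho-a$ from $K$. By (2.3) we conclude that $k_t\le c\log(1/t)$.

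*Step 3: choice of the scale.* Now (4.4) becomes
$$
\int_{K\setminus C}W\le c\big(t^{1/2}+t^{-3}\eta^{\,t^q/c}\big)\qquad(t\in\mathcal T)
$$
for some constant $q\ge1$. Take $t\in\mathcal T$ between $|\log\eta|^{-1/(2q)}$ and twice that number. Then $\eta^{t^q/c}\le\exp(-|\log\eta|^{1/2}/c)$, and the first estimate in (4.7) follows with exponent $1/(4q)$.

If $e>0$, then (4.3) and Lemma 4.3 give $\exp(-ce^{-\beta})\le c|\log\eta|^{-1/(4q)}$. This yields the second estimate, with exponent $1/\beta$. ∎

### 4.3 Logarithmic rate in the Hausdorff distance

The second logarithm in (4.7) comes only from Lemma 4.3. For almost every load that lemma can be improved. Write $u_g,\sigma_g,W_g$ to show the dependence on the load. Let $\mu$ be any centered Gaussian measure on $L^2(\Sigma_N)$ with injective covariance.

**Lemma 4.6.** *Let $C$ satisfy Assumptions 2.3 and 4.1. For $\mu$-almost every $g$ there is $c=c(C,g)$ such that*
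$$
\int_{B^y}W_g\ge s(y)^{2(d+1)^2}/c\qquad\text{whenever }0<b(y)<1/c.
$$

*Proof.* *Step 1: for each $p\in\partial C$ there is a load with $\sigma_g(p)\ne0$.* Suppose that this fails at $p$. For a body force $f$, let $\phi_f\in H^1_{\Sigma_D}(M)$ be the displacement with zero traction on $\partial C\cup\Sigma_N$.

Fix $0<s\le\rho$ and $D=\{0<b<s\}$. Suppose that $F\in L^2(D)$ is orthogonal to all the $u_g$. By reciprocity, $\int_{\Sigma_N}g\cdot\phi_F=\int_DF\cdot u_g=0$ for all $g$, so $\phi_F=0$ on $\Sigma_N$. By Lemma 2.2, $\phi_F=0$ in the connected set $\Omega\cap\{b>s\}$. For smooth $f$ with compact support in that set, it follows that
$$
\int_DF\cdot\phi_f=\int_Mf\cdot\phi_F=0.
$$
Hence $\phi_f$ is a limit in $L^2(D)$ of fields $u_g$, and (4.1) gives $\sigma[\phi_f](p)=0$. Since $s$ is arbitrary, this holds for all $f\in C_c^\infty(M)$. By density and (4.1), it holds for all $f\in L^{2d}(M)$.

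To reach a contradiction, let $\mathbf t$ be a unit tangent vector at $p$. Let $\phi^0\in C_c^\infty(\Omega)$ equal $((x-p)\cdot\mathbf t)\,\mathbf t$ near $p$. On $\partial C$, the matrix defined by $Av=(\mathbb C_0(v\otimes\nu))\nu$ is Lipschitz and positive definite. By the trace theorem in $C^{1,1}$ domains [15, Theorem 1.5.1.2], there is $\phi^1\in W^{2,2d}(M)$, vanishing near $\partial\Omega$, with
$$
\phi^1=0,\qquad\partial_\nu\phi^1=-A^{-1}\sigma[\phi^0]\nu\qquad\text{on }\partial C.
$$
Then $\phi=\phi^0+\phi^1$ is traction-free, so $\phi=\phi_f$ for some $f\in L^{2d}(M)$. But $\mathbf t\cdot\widehat\nabla\phi(p)\mathbf t=1$, so $\sigma[\phi](p)\ne0$.

*Step 2: a lower bound on a grid.* By (4.1), the linear map $g\mapsto\sigma_g(x)$ depends continuously on $x$ up to $\partial C$. By Step 1 and compactness there is $\rho_1>0$ such that, at each $x$ with $0<b(x)<\rho_1$, some entry of $\sigma_g(x)$ is a Gaussian variable with variance at least $1/c$. Hence
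$$
\mu\{g:|\sigma_g(x)|\le\lambda\}\le c\lambda\qquad(\lambda>0).
$$
The layer $\{0<b<\rho_1\}$ contains at most $c2^{jd}$ points of $2^{-j}\mathbb Z^d$. By the Borel–Cantelli lemma, for almost every $g$ and all large $j$ we have $|\sigma_g|>2^{-j(d+1)}$ at all these points.

Let $s=b(y)$ be small, and choose $j$ with $s/8<2^{-j}\le s/4$. One of these grid points lies in $B_{s/4}(y)$. By (4.1), $|\sigma_g|\ge s^{d+1}/c$ on a ball of radius $s^{2(d+1)}/c$ around it, and this ball lies in $B^y$. Integrating over it proves the lemma. ∎

**Theorem 4.7.** *Let Assumption 2.1 hold, and let $C$ satisfy Assumptions 2.3 and 4.1. For $\mu$-almost every load $g$, and any $E$ satisfying (4.2), there are $c,\gamma'>0$ such that the output of Algorithm 2 satisfies*
$$
C\subset K,\qquad d_H(K,C)\le c|\log\eta|^{-\gamma'}
$$
*for all small $\eta$ and all measurements with error at most $\eta$. Here $c$ may depend on $C$ and $g$.*

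*Proof.* The proof of Theorem 4.5 shows that $e\to0$ as $\eta\to0$. For small $\eta$, (4.3), Lemma 4.6 and the first estimate in (4.7) therefore give $e^{2(d+1)^2}\le c|\log\eta|^{-\gamma}$. ∎

Finally, we show that whatever the load, no method has a worst-case error that decays faster than every power of $1/|\log\eta|$.

**Proposition 4.8.** *Let $\mathbb C_0$ be constant, and suppose that $\Omega$ contains a ball $\overline B_{6\rho}$ at distance at least $2d_0$ from $\partial\Omega$. For every $g$ and all small $\eta$, there are cavities $C_1,C_2$ satisfying Assumptions 2.3 and 4.1 whose displacements satisfy*
$$
\|u_1-u_2\|_{L^2(\Sigma)}\le\eta,\qquad\text{while}\qquad d_H(C_1,C_2)\ge|\log\eta|^{-2(d+1)/(d-1)}/c .
$$

*Proof.* On the concentric sphere $\partial B_{5\rho}$ choose $s^{1-d}/c$ disjoint patches of diameter $s$. On each patch either add or omit a smooth bump of height $s^2/c$. For large $c$ the resulting bodies are convex, with curvatures below $1/(4\rho)$. We obtain $2^{s^{1-d}/c}$ admissible cavities at mutual distance at least $s^2/c$.

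Their displacements are uniformly bounded in $H^1(\Omega\setminus\overline B_{6\rho})$. Hence they are uniformly analytic on the shell $S=\overline B_{8\rho}\setminus B_{7\rho}$. To accuracy $\eta/c$ in $L^\infty(S)$, each is described by $c|\log\eta|^d$ Taylor coefficients, with $c|\log\eta|$ digits each. If $s^{1-d}$ is a large multiple of $|\log\eta|^{d+1}$, two of the displacements have the same description.

Let $\chi$ be a cutoff equal to $0$ in $B_{7\rho}$ and to $1$ outside $B_{8\rho}$. Testing the equation for $u_1-u_2$ with $\chi^2(u_1-u_2)$ and using Korn's inequality gives
$$
\|u_1-u_2\|_{L^2(\Sigma)}\le c\|u_1-u_2\|_{L^2(S)}.
$$
The right side is at most $\eta$ if the accuracy above is chosen small enough. ∎
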